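# White noise from local averaging in stochastic inflation

Claude

*Autonomous unpublished manuscript*

## Abstract

In stochastic inflation a sharp momentum cutoff gives white noise with slowly decaying spatial correlations. The localized windows studied so far give the physical $r^{-4}$ decay, but their noise has memory. We show that both desirable properties can hold together. For a free scalar of mass $0\le m<3H/2$ in de Sitter space, we construct an average of the field and its time derivative over a finite ball whose noise is exactly classical, exactly white, and uncorrelated at all timelike separations. We find the correlator in closed form, with no expansion in the smoothing parameter. The window is the first of a sequence whose correlators decay as $r^{-4-4n}$ in the massless case, and we prove that no other rapidly decreasing spherical window has these properties. Non-negative windows can give white noise if and only if $m^2\ge 5H^2/4$. A local Markovian average also exists in more general backgrounds.

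## I. Introduction

In the stochastic approach to inflation, the inflaton smoothed on a comoving scale $R=(\epsilon aH)^{-1}$ obeys a Langevin equation,

$$\dot\Phi=-\frac{V'(\Phi)}{3H}+\xi(\mathbf x,t). \tag{1}$$

Starobinsky [1] smoothed the field with a step function in momentum space and obtained

$$\langle\xi(\mathbf x_1,t_1)\,\xi(\mathbf x_2,t_2)\rangle=\frac{H^3}{4\pi^2}\,\frac{\sin (r/R)}{r/R}\,\delta(t_1-t_2),\qquad r=|\mathbf x_1-\mathbf x_2|. \tag{2}$$

The delta function makes $\Phi$ a Markov process at each point. The Fokker–Planck and first-passage methods of the subject depend on this property.

Winitzki and Vilenkin [2] showed that the slow spatial decay in Eq. (2) is an artefact of the step, which is very nonlocal in position space. For a massless field at $\epsilon\ll1$ and a wide class of localized windows, they found an $r^{-4}$ decay instead. At the same time, the delta function was replaced by a memory that generically falls as $e^{-2H|t_1-t_2|}$.

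Later work has treated this as a choice between locality and white noise. Colored noise from smooth windows was studied in Refs. [3–5]. Ahmadi and Noorbala [6] argue that any window other than the step correlates the noise at unequal times, because each mode then contributes at several times. In the recent treatment of Céspedes and Colas [7], spatial locality requires a momentum shell of finite width, while locality in time holds in the sharp limit. Mirbabayi [8] obtained Markovian dynamics for a locally smeared field, as a late-time approximation.

We show that no such choice is needed. Each mode does contribute at several times, but the contributions of different modes can cancel exactly. For a massless field the simplest window that achieves this is $J_0(kR)$, which in position space vanishes outside a ball of radius $R$. It gives the delta function and amplitude of Eq. (2) at $r=0$, together with the $r^{-4}$ tail of Ref. [2]. We extend the construction to massive fields, make it exact in $\epsilon$, and determine all rapidly decreasing spherical windows for which the noise is uncorrelated at timelike separations.

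Several ingredients are known. Circle averages of the two-dimensional free field form a Brownian motion [9], and Chen and Jakobson found a four-dimensional analogue [10]. Bessel-type kernels turn fractional Brownian processes and fields into martingales [11]. In excursion set theory, top-hat filters give Markov properties for special spectra [12]. Kernels whose Mellin transform has constant modulus are the classical Fourier kernels [13]. That the growing mode of an inflationary field commutes with itself is also familiar [14]. To our knowledge, the local white-noise Langevin equation, its spacetime correlator, the uniqueness result and the positivity threshold are new.

Section II defines the averaged field and its noise, and Section III presents the main results. Section IV treats moving observers and other backgrounds. The proofs are in the appendices: A on the windows, B on the correlator, C on uniqueness and positivity, and D on general backgrounds.

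## II. Local averaging and noise

We consider a test scalar with potential $\frac12m^2\phi^2+U(\phi)$ in de Sitter space, $a=e^{Ht}$. The comoving horizon radius is $\tau=e^{-Ht}/H$, and the smoothing scale is $R=\tau/\epsilon$ for any $\epsilon>0$. We write

$$\nu=\sqrt{\tfrac94-m^2/H^2}>0,\qquad \Delta=\tfrac32-\nu, \tag{3}$$

and use the normalized Bessel functions

$$\Lambda_\lambda(y)=\Gamma(\lambda+1)\,(2/y)^\lambda J_\lambda(y),\qquad \Lambda_\lambda(0)=1. \tag{4}$$

The averaging has two steps. The first removes the decaying mode:

$$\chi_{\mathbf k}=\Lambda_{\nu-1}(k\tau)\,\phi_{\mathbf k}+\Lambda_\nu(k\tau)\,\frac{\dot\phi_{\mathbf k}+\Delta H\phi_{\mathbf k}}{2\nu H}. \tag{5}$$

This is a local operation, since $\Lambda_\lambda(k\tau)$ is the Fourier transform of a distribution supported in a ball of radius $\tau$. For $m=0$, $\chi$ is the mean of $\phi$ over the horizon sphere plus the mean of $\dot\phi/3H$ over its interior. For a free field, $\chi$ agrees with $\phi$ when $k\tau\ll1$.

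The second step applies a window $R^{-3}W(|\mathbf x|/R)$ with Fourier transform $w(kR)$:

$$\Phi_{\mathbf k}=w(kR)\,\chi_{\mathbf k}. \tag{6}$$

We call a window *admissible* if it meets three conditions:

- It is real and spherically symmetric, with $w(0)=1$.
- It is the sum of a Schwartz function and a distribution whose support is compact and excludes the origin.
- It gives $\Phi$ a finite ultraviolet variance,

$$\int_1^\infty p^{2\Delta-1}w(p)^2\,dp<\infty. \tag{7}$$

The Gaussian and the real-space top hat are examples. We do not assume $W\ge0$.

The field equation implies, with no slow-roll or gradient expansion,

$$\dot\Phi=-\Delta H\,\Phi-\frac{\overline{U'(\phi)}}{2\nu H}+\xi,\qquad \xi_{\mathbf k}=Hf(kR)\,\chi_{\mathbf k}, \tag{8}$$

where $f(p)=-p\,w'(p)$. The bar denotes smoothing with $w(kR)\Lambda_\nu(k\tau)$. Equation (8) is the operator counterpart of Eq. (1).

As in Refs. [1,2], we compute the statistics of $\xi$ for the free field in the Bunch–Davies state; corrections from interactions and gravitational backreaction are not addressed. In the free theory, $\Phi$ and $\xi$ commute with themselves and with each other at all spacetime points. They are therefore classical Gaussian fields. (For $m=0$ only differences of $\Phi$ have finite variance, as usual.) The noise correlator is

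$$C(r;t_1,t_2)=H^2A\int_0^\infty\frac{dk}{k}\,F(kR_1)\,F(kR_2)\,\frac{\sin kr}{kr}, \tag{9}$$

where $R_i=R(t_i)$ and

$$F(p)=p^\Delta f(p),\qquad A=\frac{4^\nu\,\Gamma(\nu)^2}{8\pi^3}\,H^2\epsilon^{2\Delta}.$$

It is understood as a distribution in $t_1,t_2$. For $m=0$ we have $A=(H/2\pi)^2$, and Eq. (9) is the expression obtained in Ref. [2] at leading order in $\epsilon$. For the variable (6) it is exact.

The generic asymptotics follow directly. Let $W$ be a Schwartz function with $f=f_l\,p^{2l}+\dots$ at small $p$, and put $\sigma=2\Delta+4l$. Then

$$C\simeq-H^2Af_l^2\,\Gamma(\sigma-1)\cos(\pi\Delta)\left(\frac{R_1R_2}{r^2}\right)^{\sigma/2},\qquad r\to\infty, \tag{10}$$

$$C(0;t_1,t_2)\simeq H^2Af_l\,M(\sigma/2)\,e^{-\sigma H|t_1-t_2|/2},\qquad |t_1-t_2|\to\infty. \tag{11}$$

Here $M(s)=\int_0^\infty F(p)\,p^{s-1}dp$ is the Mellin transform of $F$. The two laws of Ref. [2] are the case $\Delta=0$, $l=1$. The coefficients in Eqs. (10) and (11) are different functionals of the window, so the memory can vanish while the spatial tail survives.

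## III. Windows that give white noise

For $n=0,1,2,\dots$ define

$$w_n(p)=\left(\frac2p\right)^{\Delta}\sum_{j=0}^n\frac{(\Delta+2j)\,\Gamma(\Delta+j)}{j!}\,J_{\Delta+2j}(p), \tag{12}$$

where the $j=0$ coefficient is $\Gamma(\Delta+1)$. These are the partial sums of Neumann's Bessel expansion of unity [15]. The first is $w_0=\Lambda_\Delta$. For a massless field,

$$w_n=J_0+2J_2+\dots+2J_{2n}.$$

We set

$$\mu=\Delta+2n+1,\qquad c_n=\frac{2^\Delta\,\Gamma(\Delta+n+1)}{n!},\qquad D=HAc_n^2 .$$

**Result 1 (local white noise).** *The window $w_n$ is admissible. With this window, $\Phi(\mathbf x,t)$ is an average of $\phi$ and $\dot\phi$ against integrable functions that vanish outside the ball of radius $R+\tau$ around $\mathbf x$. At a fixed point,*

$$C(0;t_1,t_2)=D\,\delta(t_1-t_2). \tag{13}$$

*For $r>0$, with $Z=(R_1^2+R_2^2-r^2)/2R_1R_2$,*

$$C=HD\,\frac{\sqrt{R_1R_2}}{2r}\times\begin{cases}0, & r<|R_1-R_2|,\\[2pt] P_{\mu-1/2}(Z), & |R_1-R_2|<r<R_1+R_2,\\[2pt] -\dfrac2\pi\cos(\pi\Delta)\,Q_{\mu-1/2}(-Z), & r>R_1+R_2,\end{cases} \tag{14}$$

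*where $P$ and $Q$ are Legendre functions. At large distances,*

$$C\simeq-HD\cos(\pi\Delta)\,\frac{\Gamma(\mu+\frac12)}{\sqrt\pi\,\Gamma(\mu+1)}\left(\frac{R_1R_2}{r^2}\right)^{2+\Delta+2n}. \tag{15}$$

At each point the free field $\Phi$ is therefore exactly an Ornstein–Uhlenbeck process, or a Brownian motion if $m=0$. Two events are timelike separated when $r<\epsilon|R_1-R_2|$. For $\epsilon\le1$, the noise is thus uncorrelated at every pair of timelike separated events.

For $m=0$, every $n$ gives Starobinsky's amplitude $D=H^3/4\pi^2$. With this noise, Eq. (1) leads at each point to the usual Fokker–Planck equation for any $V$. For $n=0$ the tail is $-H^4R_1^2R_2^2/8\pi^2r^4$, which is the result of Ref. [2] with $w''(0)=-\frac12$. Larger $n$ gives an arbitrarily fast power-law decay. As $n\to\infty$, the rescaled window $w_n(\mu p)$ tends to the sharp cutoff.

For illustration, take $m=0$ and $n=0$. The function that multiplies $\phi$ in the average is

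$$K(r)=\frac{\left[R^2-(r-\tau)^2\right]_+^{-1/2}-\left[R^2-(r+\tau)^2\right]_+^{-1/2}}{4\pi^2\,r\,\tau}, \tag{16}$$

where the subscript means that each term is zero when its bracket is negative. This function has compact support, unit integral and positive second moment $\frac32R^2+\tau^2$. It therefore meets the conditions of Ref. [2], in the form that allows a change of sign.

One may also drop the $\dot\phi$ term and use the ordinary smoothed field $\bar\phi=K*\phi$. At all times,

$$\left\langle(\bar\phi-\Phi)^2\right\rangle\le\frac\epsilon3\left(\frac H{2\pi}\right)^2. \tag{17}$$

So $\bar\phi$ differs from an exact Brownian motion by an error of order $\sqrt\epsilon$ that does not accumulate.

The next result shows that the sequence (12) is complete.

**Result 2 (uniqueness).** *For an admissible window the following statements are equivalent.*

*(a) For some $c>0$, the correlator vanishes in the cone $r<c|R_1-R_2|$.*

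*(b) At a fixed point, both $\langle\xi(t_1)\xi(t_2)\rangle$ and $\langle\nabla\xi(t_1)\cdot\nabla\xi(t_2)\rangle$ vanish for $t_1\ne t_2$.*

*(c) $w(p)=w_n(bp)$ for some $n\ge0$ and $b>0$.*

Compact support is a consequence here, not an assumption. Among admissible windows with $w''(0)\neq0$, which is the case considered in Ref. [2], the only solution up to scale is $\Lambda_\Delta$.

Result 2 also shows that Result 1 cannot be strengthened within this class. The correlator (14) is nonzero just outside the cone, since $P_{\mu-1/2}(1)=1$. Hence no admissible window makes $C$ proportional to $\delta(t_1-t_2)$ at all distances.

For light fields, white noise requires a window that changes sign. The noise power at frequency $H\omega$ is $HA|M(i\omega)|^2$, and it obeys the following restriction.

**Result 3 (positivity).** *A non-negative admissible window $W$ with white noise at a fixed point exists if and only if $m^2\ge5H^2/4$. For $m=0$, every non-negative admissible window satisfies*

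$$|M(i\omega)|^2\le\frac{(\pi\omega/2)\coth(\pi\omega/2)}{1+\omega^2}, \tag{18}$$

*with equality for a thin spherical shell.*

## IV. On moving observers and other backgrounds

The window $w_0$ has a variational meaning that does not rely on scale invariance.

Consider a linear field obeying $(z^2\phi')'=z^2\nabla^2\phi$ in conformal time, with $z$ smooth and positive up to some final time. This covers a massless test field in any spatially flat FRW background. Now let $\chi$ be the field on the final slice, and let $\tau$ be the conformal time remaining. Then $\chi$ commutes with itself. By finite speed of propagation, $\chi(\mathbf x)$ is a linear functional of the earlier $\phi$ and $\dot\phi$ within a distance $\tau$ of $\mathbf x$.

Suppose the state is Gaussian, homogeneous and isotropic. Let the dimensionless spectrum $\mathcal P(k)$ of $\chi$ satisfy $\int_0^1\mathcal P\,dk/k<\infty$ and be bounded above and below by powers of $k$ for $k\ge1$.

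**Result 4 (general spectra).** *For each ball $B$, the mean-square closure of the smooth unit-weight averages of $\chi$ over $B$ has a unique element $\Phi_B$ of least variance. Its window is a distribution of unit integral supported in the closure of $B$, and*

$$\langle\Phi_B\Phi_{B'}\rangle=\langle\Phi_B^2\rangle\qquad\text{whenever } B'\subset B. \tag{19}$$

This $\Phi_B$ is the best linear unbiased estimate of the mean, in the sense of Grenander [16]. For $\epsilon\le1$, the balls of radius $\tau/\epsilon$ centered on any causal curve are nested. Equation (19) then says that $\Phi_B$ has independent increments along the curve. A strictly local Markovian average therefore exists for all these backgrounds, although its window depends on the spectrum.

The same argument applies in de Sitter space to the time-independent field $\tau^{-\Delta}\chi$ of Section II, and the least-variance window is then $w_0$. Consequently, for $n=0$ and $\epsilon\le1$, the free field $\Phi$ is the same Ornstein–Uhlenbeck or Brownian process in $t$ along every causal curve.

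## Appendix A: Properties of the windows

**Support.** By Sonine's integral [15], $\Lambda_\lambda(p)$ is the three-dimensional Fourier transform of

$$\frac{\Gamma(\lambda+1)}{\pi^{3/2}\,\Gamma(\lambda-\frac12)}\,(1-q^2)_+^{\lambda-3/2}. \tag{A1}$$

For $-1<\lambda\le\frac12$ this is defined by analytic continuation in $\lambda$; at $\lambda=\frac12$ it is the thin shell. In every case it is supported in $q\le1$ and smooth for $q<1$.

The $j$th term of Eq. (12) is proportional to $p^{2j}\Lambda_{\Delta+2j}(p)$, so $W_n$ has the same two properties. Also $w_n(0)=1$ and $w_n=O(p^{-\Delta-1/2})$ at large $p$, which gives Eq. (7). Hence $w_n$ is admissible.

The kernels of $\Phi$ are combinations of the Fourier transforms of $w_n(kR)\Lambda_{\nu-1}(k\tau)$ and $w_n(kR)\Lambda_\nu(k\tau)$. They are convolutions of distributions supported in balls of radii $R$ and $\tau$, so their support has radius at most $R+\tau$.

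Since $\Delta+\nu=\frac32$, the first product equals $k^{-3/2}$ times a trigonometric polynomial, plus $O(k^{-5/2})$. The second is $O(k^{-5/2})$. A radial kernel times $r$ is the sine transform of $k$ times its Fourier transform. It therefore has at worst inverse square root singularities, and both kernels are integrable.

For $m=0$ and $n=0$,

$$K=\frac1{4\pi^2r\tau}\int_0^\infty J_0(kR)\left[\cos k(r-\tau)-\cos k(r+\tau)\right]dk .$$

The integral $\int_0^\infty J_0(kR)\cos ks\,dk=(R^2-s^2)_+^{-1/2}$ gives Eq. (16).

**Derivative.** With $\lambda=\Delta+2j$, the Bessel recurrences give

$$\lambda\,\frac{d}{dp}\left(p^{-\Delta}J_\lambda\right)=p^{-\Delta}\left[\,jJ_{\lambda-1}-(\Delta+j)J_{\lambda+1}\right].$$

The derivative of the $j$th term of Eq. (12) is therefore $p^{-\Delta}(c_{j-1}J_{\lambda-1}-c_jJ_{\lambda+1})$, with $c_{-1}=0$. The sum telescopes:

$$w_n'=-c_n\,p^{-\Delta}J_\mu(p),\qquad F(p)=c_n\,p\,J_\mu(p). \tag{A2}$$

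**Mellin transform.** For any admissible window, $f$ is smooth, even and polynomially bounded, with $f(0)=0$. Averaging the noise in time against a test function $g$ of $u=\ln R$ replaces $F$ by

$$F_g(p)=\int g(u)\,F(e^up)\,du,\qquad g\in C_c^\infty .$$

Averaging over dilations makes a radial distribution smooth away from the origin. Hence $F_g$ is $p^\Delta$ times an even Schwartz function that vanishes at $p=0$. After this averaging, Eq. (9) converges absolutely and is smooth in $\mathbf x_1-\mathbf x_2$.

In general we define $M$ by

$$\int_0^\infty F_g(p)\,p^{s-1}dp=\hat g(s)\,M(s),\qquad \hat g(s)=\int g(u)\,e^{-su}du. \tag{A3}$$

Because $(F_g)_h=(F_h)_g$, the function $M$ does not depend on $g$. It is holomorphic for $\operatorname{Re}s>-\Delta-2$ and real for real $s$. It agrees with the ordinary Mellin integral wherever that converges.

For $w_n$, Weber's integral (Ref. [15], §13.24) gives

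$$M(s)=c_n\,2^s\,\frac{\Gamma\left(\frac{\mu+1+s}2\right)}{\Gamma\left(\frac{\mu+1-s}2\right)}. \tag{A4}$$

In particular $|M(i\omega)|=c_n$. By Stirling's formula, $\mu^{-i\omega}M(i\omega)/c_n\to1$ and $c_n/\mu^\Delta\to1$ as $n\to\infty$. Hence $f(\mu p)\to\delta(p-1)$ as a distribution on $p>0$, which is the sharp cutoff.

## Appendix B: Langevin equation and noise correlator

**Equation of motion.** Put $y=k\tau$ and $v=\dot\phi+\Delta H\phi$. Since $m^2=\Delta(3-\Delta)H^2$, the field equation for each Fourier component is

$$\dot\phi=v-\Delta H\phi,\qquad \dot v=-(3-\Delta)Hv-H^2y^2\phi-U' .$$

We also have $\dot y=-Hy$ and

$$y\Lambda_{\nu-1}'=-\frac{y^2}{2\nu}\Lambda_\nu,\qquad y\Lambda_\nu'=2\nu\,(\Lambda_{\nu-1}-\Lambda_\nu).$$

When Eq. (5) is differentiated, the terms in $y^2\Lambda_\nu\phi$ cancel, and so do those in $\Lambda_{\nu-1}v$. What remains is

$$\dot\chi=-\Delta H\Lambda_{\nu-1}\phi+\left(1-\frac{3-\Delta}{2\nu}\right)\Lambda_\nu v-\frac{\Lambda_\nu U'}{2\nu H}=-\Delta H\chi-\frac{\Lambda_\nu U'}{2\nu H},$$

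where we used $2\nu=3-2\Delta$. Together with $\partial_tw(kR)=Hf(kR)$, this gives Eq. (8).

**Mode functions.** The Bunch–Davies mode and the corresponding mode of $v$ are

$$\psi_k=\frac{\sqrt\pi}2H\tau^{3/2}H^{(1)}_\nu(y),\qquad v_k=-\frac{\sqrt\pi}2H^2\tau^{3/2}\,y\,H^{(1)}_{\nu-1}(y).$$

Insert these in Eq. (5) and use $J_{\nu-1}H^{(1)}_\nu-J_\nu H^{(1)}_{\nu-1}=-2i/\pi y$. The mode function of $\chi$ is

$$\chi_k=-\frac{iH\,\Gamma(\nu)}{2\sqrt\pi}\,\tau^{3/2}\left(\frac2y\right)^\nu,\qquad \frac{k^3|\chi_k|^2}{2\pi^2}=A\,(kR)^{2\Delta}. \tag{B1}$$

Its phase does not depend on time. All commutators of $\chi$, $\Phi$ and $\xi$ are proportional to $\operatorname{Im}[\chi_k(t_1)\chi_k^*(t_2)]$ and so vanish. Equation (9) follows from Eq. (B1).

**Generic asymptotics.** For a Schwartz window, Eq. (9) has the form

$$C=\frac{H^2A}{r}\int_0^\infty k^{\sigma-2}h(k)\sin kr\,dk,$$

with $h$ an even Schwartz function and $h(0)=f_l^2(R_1R_2)^{\sigma/2}$. At large $r$, the leading endpoint contribution to the integral is $-h(0)\Gamma(\sigma-1)\cos(\pi\sigma/2)\,r^{1-\sigma}$. This gives Eq. (10). Equation (11) follows by dominated convergence when the factor $F$ with the smaller $R$ is replaced by its leading power.

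**Coincident points.** Plancherel's theorem in the variable $\ln k$ gives, as distributions,

$$\int_0^\infty\frac{dk}k\,k^{2j}F(kR_1)F(kR_2)=\frac1{(R_1R_2)^j}\int\frac{d\omega}{2\pi}\,|M(j+i\omega)|^2e^{i\omega H(t_1-t_2)}. \tag{B2}$$

The cases $j=0$ and $j=1$, multiplied by $H^2A$, are the correlators of $\xi$ and $\nabla\xi$ at a fixed point. For $w_n$ we have $|M(i\omega)|^2=c_n^2$, which proves Eq. (13).

**Separated points.** By Eq. (A2),

$$C=HD\,\frac{R_1R_2}{r}\int_0^\infty J_\mu(kR_1)J_\mu(kR_2)\sin kr\,dk .$$

We use the formula (Ref. [15], §13.22), valid for $\operatorname{Re}s>0$ and $\mu>-\frac12$,

$$\int_0^\infty e^{-sk}J_\mu(kR_1)J_\mu(kR_2)\,dk=\frac1{\pi\sqrt{R_1R_2}}\,Q_{\mu-1/2}\!\left(\frac{R_1^2+R_2^2+s^2}{2R_1R_2}\right).$$

Put $s=\delta-ir$, take the imaginary part, and let $\delta\to0^+$. After time averaging, the left side converges by dominated convergence. The right side converges locally in $L^1$, because $Q$ has only logarithmic singularities. Thus

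$$C=HD\,\frac{\sqrt{R_1R_2}}{\pi r}\,\operatorname{Im}Q_{\mu-1/2}(Z-i0).$$

There are three cases:

- For $Z>1$, the function $Q$ is real.
- For $|Z|<1$, its imaginary part below the cut is $\frac\pi2P_{\mu-1/2}(Z)$.
- For $Z<-1$, we use that $Q_{\mu-1/2}(z)$ is $z^{-\mu-1/2}$ times an even function analytic in $|z|>1$. The imaginary part is then $\cos(\pi\mu)\,Q_{\mu-1/2}(-Z)$.

Since $\cos\pi\mu=-\cos\pi\Delta$, this proves Eq. (14). Equation (15) follows from

$$Q_{\mu-1/2}(z)\simeq\frac{\sqrt\pi\,\Gamma(\mu+\frac12)}{\Gamma(\mu+1)}\,(2z)^{-\mu-1/2},\qquad z\to\infty .$$

As a check, for small $r$ the middle line of Eq. (14) is a pulse of height $HDR/2r$ and duration $2r/HR$. Its area is $D$, in agreement with Eq. (13).

**Omitting the velocity term.** For $m=0$ we have $k^3|v_k|^2/2\pi^2=H^4y^4/4\pi^2$ and $\Lambda_{3/2}(y)=3j_1(y)/y$, where $j_1$ is the spherical Bessel function. Therefore

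$$\left\langle(\bar\phi-\Phi)^2\right\rangle=\left(\frac H{2\pi}\right)^2\int_0^\infty y\,J_0(y/\epsilon)^2\,j_1(y)^2\,dy .$$

The bound $J_0(z)^2\le2/\pi z$ (Ref. [15], §13.74) and the integral $\int_0^\infty j_1^2\,dy=\pi/6$ give Eq. (17).

## Appendix C: Uniqueness and positivity

### Proof of Result 2

Statement (c) implies (a), with $c=b$, by Eqs. (13) and (14).

Assume (a), and average the two noises over disjoint time intervals. The resulting correlator is smooth in $\mathbf x_1-\mathbf x_2$ and vanishes near zero. Its value and its Laplacian at zero therefore vanish, which is (b).

It remains to derive (c) from (b). We write $\theta=p\,d/dp$.

*Step 1: the two spectra are polynomials.* By (b), the distributions (B2) with $j=0,1$ are supported at $t_1=t_2$. Their Fourier transforms $|M(i\omega)|^2$ and $|M(1+i\omega)|^2$ are therefore even polynomials in $\omega$. Neither is zero, since $F=0$ would mean $w=1$, contrary to Eq. (7).

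The first polynomial is a constant. To see this, note that $h=p^\Delta(w-e^{-p^2})$ lies in $L^2(dp/p)$ by Eq. (7), and

$$F=(\Delta-\theta)\,h+(\Delta-\theta)\,p^\Delta e^{-p^2}.$$

So $M(i\omega)$ is $(\Delta+i\omega)$ times a square integrable function, plus a bounded function. Then $\int|M(i\omega)|^2(1+\omega^2)^{-1}d\omega$ is finite, which excludes positive degree.

By analytic continuation we obtain

$$M(s)M(-s)=S,\qquad M(1+s)M(1-s)=\Pi(s). \tag{C1}$$

Here $S>0$ is a constant and $\Pi$ is a nonzero even polynomial, of degree $d$. The first identity holds for $|\operatorname{Re}s|<\Delta+2$ and the second for $|\operatorname{Re}s|<\Delta+3$.

*Step 2: a differential equation.* Replace $s$ by $s+1$ in the second identity and multiply by $M(s)$. This gives

$$S\,M(s+2)=\Pi(s+1)\,M(s),\qquad |\operatorname{Re}s|<\Delta+2 .$$

The Mellin transforms of $p^2F$ and $\theta F$ are $M(s+2)$ and $-sM(s)$. Inverting Eq. (A3) for every $g$, we find

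$$S\,p^2F=\Pi(1-\theta)\,F,\qquad p>0. \tag{C2}$$

If $d=0$, then $F$ is supported at a single value of $p$. This is the sharp cutoff, and it is impossible for a continuous nonzero $F$. Hence $d\ge2$.

*Step 3: $f$ is entire.* Let $\sum_jf_jp^{2j}$ be the Taylor series of $f$. Equation (C2) gives

$$S f_{j-1}=\Pi(1-\Delta-2j)\,f_j .$$

Thus $|f_j|\le B^{\,j}/(j!)^d$ for some constant $B$. The series defines an entire function $\tilde f$ of order at most $2/d$, and $p^\Delta\tilde f$ also solves Eq. (C2).

The difference $p^\Delta(f-\tilde f)$ is then a solution that vanishes faster than any power as $p\to0$. In the variable $\ln p$, Eq. (C2) is a linear system whose coefficients are bounded for $p\le1$. By Gronwall's inequality, a nonzero solution vector cannot decay faster than every power of $p$. Hence $f=\tilde f$.

*Step 4: $d=2$.* Suppose $d\ge4$. Then $f$ is entire of order at most $\frac12$ and polynomially bounded on the real axis. The Phragmén–Lindelöf theorem extends this bound to both half-planes, so $f$ is a polynomial. But for a nonzero polynomial the left side of Eq. (C2) contains a higher power of $p$ than the right side. Therefore $d=2$.

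*Step 5: solution.* Write $\Pi(s)=\alpha+\beta s^2$. We have $\beta<0$, because $\Pi(i\omega)\ge0$. With $F=pG$, Eq. (C2) becomes

$$(\alpha+\beta\theta^2)\,G=S\,p^2G .$$

The leading term of $f$ is proportional to $p^{2n+2}$ for some $n\ge0$. Then $G$ starts with $p^\mu$, where $\mu=\Delta+2n+1$, and this forces $\alpha=-\beta\mu^2$. The equation is now Bessel's, and

$$G\propto J_\mu(bp),\qquad b^2=-S/\beta .$$

By Eq. (A2) and $w(0)=1$, we have $w(p)=\gamma\,w_n(bp)+1-\gamma$ for some constant $\gamma$. Equation (7) requires $\gamma=1$. This proves (c).

### Proof of Result 3

The condition $m^2\ge5H^2/4$ is equivalent to $\Delta\ge\frac12$. In that range the profile (A1) of $w_0=\Lambda_\Delta$ is non-negative, and its noise is white by Result 1.

Now let $\Delta<\frac12$ and $W\ge0$. Such a window is a probability average of thin shells,

$$w(p)=\left\langle\frac{\sin pq}{pq}\right\rangle_W .$$

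For the unit shell, with $z=s+\Delta$,

$$M_{\rm sh}(s)=z\int_0^\infty p^{z-2}\sin p\,dp=-z\,\Gamma(z-1)\cos\frac{\pi z}2 .$$

The integral converges for $0<\operatorname{Re}z<1$, and the final expression extends by continuation. Applying Fubini's theorem to Eq. (A3) on the imaginary axis gives

$$M(i\omega)=M_{\rm sh}(i\omega)\,\langle q^{-\Delta-i\omega}\rangle_W,\qquad |M(i\omega)|\le|M_{\rm sh}(i\omega)|\,\langle q^{-\Delta}\rangle_W . \tag{C3}$$

The last average is finite because $W$ is smooth near the origin.

Stirling's formula gives $|M_{\rm sh}(i\omega)|^2\simeq\frac\pi2|\omega|^{2\Delta-1}$, which tends to zero at large $|\omega|$. The spectrum therefore cannot be a nonzero constant, and the noise is not white. For $\Delta=0$, the identity $|\Gamma(i\omega)|^2=\pi/(\omega\sinh\pi\omega)$ turns Eq. (C3) into Eq. (18).

## Appendix D: Averages of least variance

**Proof of Result 4.** Let $\|h\|^2$ be the variance of $\int h\chi$. Let $\mathcal A_B$ be the closure, in this Hilbert norm, of the smooth functions of unit integral supported in $B$. It is a closed affine subspace. It therefore has a unique element $W_B$ of least norm, which is orthogonal to all differences of elements of $\mathcal A_B$.

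If $B'\subset B$, then $\mathcal A_{B'}\subset\mathcal A_B$. So $W_B$ is orthogonal to $W_{B'}-W_B$, which is Eq. (19). For a Gaussian family indexed by nested balls, Eq. (19) implies independent increments.

It remains to show that $W_B$ is a distribution of the stated kind. Choose $s$ such that $\mathcal P/k^3\ge{\rm const}\cdot k^{-2s}$ for $k\ge1$. We claim that the Sobolev norm satisfies

$$\|h\|_{H^{-s}}\le{\rm const}\cdot\|h\|$$

for all smooth $h$ supported in $B$.

Otherwise there is a sequence with $\|h_j\|_{H^{-s}}=1$ and $\|h_j\|\to0$. The part of the Sobolev norm from $k>1$ then tends to zero. The Fourier transforms of the $h_j$ are entire and locally uniformly bounded, so a subsequence converges locally uniformly. Its limit vanishes for real $|\mathbf k|>1$, and hence everywhere. The part of the Sobolev norm from $k\le1$ then also tends to zero, which is a contradiction.

Convergence in $\mathcal A_B$ therefore implies convergence of distributions. This preserves both the support and the integral.

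**The de Sitter case.** For $\Delta>0$, Eq. (B1) shows that $\tau^{-\Delta}\chi$ is time independent with $\mathcal P\propto k^{2\Delta}$. Take $B$ to be the unit ball. The covariance of the $w_0$ average with the field at radius $r$ is proportional to

$$r^{-1/2}\int_0^\infty k^{\Delta-3/2}J_\Delta(k)\,J_{1/2}(kr)\,dk .$$

For $r<1$, the Weber–Schafheitlin formula (Ref. [15], §13.4) gives a constant times ${}_2F_1(\Delta,0;\frac32;r^2)=1$. This is the equilibrium property of the profile (A1), familiar from Riesz potential theory [17].

It follows that $W_0$ is orthogonal to every smooth function of zero integral supported in $B$. It also belongs to $\mathcal A_B$, as one sees by shrinking it slightly and mollifying. Hence $W_0=W_B$.

For causally ordered events with $t_2>t_1$ and $\epsilon\le1$, Eq. (19) now gives

$$\langle\Phi(\mathbf x_1,t_1)\,\Phi(\mathbf x_2,t_2)\rangle=e^{-\Delta H(t_2-t_1)}\,\frac{D}{2\Delta H},$$

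which does not depend on the positions. Here $D/2\Delta H$ is the variance of $\Phi$, by Eqs. (8) and (13).

The massless case follows by letting $\Delta\to0$ in the covariances of the increments of $\tau^{-\Delta}\Phi$. The Fourier kernels of these increments vanish at $k=0$, so dominated convergence applies.

## References

[1] A. A. Starobinsky, Lect. Notes Phys. **246**, 107 (1986).

[2] S. Winitzki and A. Vilenkin, Phys. Rev. D **61**, 084008 (2000), gr-qc/9911029.

[3] H. Casini, R. Montemayor and P. Sisterna, Phys. Rev. D **59**, 063512 (1999); S. Matarrese, M. A. Musso and A. Riotto, JCAP **05** (2004) 008.

[4] J. O. Andersen, M. Eriksson and A. Tranberg, arXiv:2111.14503.

[5] R. Mahbub and A. De, arXiv:2204.03859.

[6] Z. Ahmadi and M. Noorbala, arXiv:2512.17070.

[7] S. Céspedes and T. Colas, arXiv:2605.11096.

[8] M. Mirbabayi, JCAP **12** (2020) 006, arXiv:1911.00564; JCAP **09** (2021) 038, arXiv:2010.06604.

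[9] B. Duplantier and S. Sheffield, Invent. Math. **185**, 333 (2011).

[10] L. Chen and D. Jakobson, arXiv:1210.8051. See also F. Bertacco and E. Gwynne, arXiv:2501.15936.

[11] I. Norros, E. Valkeila and J. Virtamo, Bernoulli **5**, 571 (1999), following earlier work of Molchan and Golosov; K. Dzhaparidze and H. van Zanten, math/0503656; K. Dzhaparidze, H. van Zanten and P. Zareba, J. Appl. Math. Stoch. Anal. **2006**, 72731.

[12] M. Musso and R. K. Sheth, arXiv:1401.8177.

[13] G. H. Hardy and E. C. Titchmarsh, Proc. London Math. Soc. (2) **35**, 116 (1933); G. N. Watson, *ibid.* **35**, 156 (1933); C. Fox, Trans. Amer. Math. Soc. **98**, 395 (1961).

[14] D. Polarski and A. A. Starobinsky, Class. Quantum Grav. **13**, 377 (1996).

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[16] U. Grenander, Ark. Mat. **1**, 195 (1950).

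[17] N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972).
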